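\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}

\title{Regenerating Codes Against\\ an Omniscient Adversary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A corrupted storage node can send false data each time it helps in a repair, and the errors then spread to honest nodes. In 2011, Pawar, El Rouayheb and Ramchandran gave an upper bound on the size of a file that can be protected against an omniscient adversary controlling $b$ nodes, and left its tightness open in general. The bound is known to be tight at the two ends of the storage-bandwidth tradeoff, and exact repair cannot attain it at the corner points in between. We show that it is tight along the entire tradeoff whenever $d\geq 3k-4b-3$, where $d$ is the number of helpers and $k$ is the number of nodes read by a data collector. For $d=k$ we show that it is tight on the segment next to the minimum-storage point. The codes are linear, make no decoding errors, and sustain an unlimited number of repairs over a fixed finite field. The proof rests on a condition, stated in an exterior algebra, which every repair reproduces and which forces the optimal rank accumulation profile.
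\end{abstract}

\section{Introduction}

A distributed storage system keeps a file on $n$ nodes in such a way that any $k$ of them can return it. Nodes fail from time to time, and each failed node is replaced by a {\em newcomer}, which downloads data from $d$ surviving nodes, the {\em helpers}. Dimakis {\em et al.} found the optimal tradeoff between the storage $\alpha$ of a node and the download $\beta$ from each helper~\cite{DGWWR}. Their result is for {\em functional repair}, in which the newcomer need not store the same data as the node it replaces.

Since there is no limit on the number of repairs, the underlying network is infinite, and it is not obvious that one alphabet can serve forever. Wu showed that it can~\cite{Wu}. Shum and Hu extended this to the cooperative repair of several nodes~\cite{ShumHu}. Their idea is to replace the infinite network by a condition on a single stage. The condition is described by a {\em rank accumulation profile}, it guarantees that the file can be retrieved, and every repair can be made to reproduce it. Functional-repair codes with minimal disk access were recently obtained in~\cite{GaoShum}. All nodes in these works are honest.

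Pawar, El Rouayheb and Ramchandran asked what happens when $b$ nodes are controlled by an {\em omniscient} adversary, who knows the file and everything stored in the system~\cite{PRR}. They proved that the file size is at most
\begin{equation}
\sum_{i=2b}^{k-1}\min\{\alpha,(d-i)\beta\},
\label{eq:bound}
\end{equation}
attained this bound in the bandwidth-limited regime for $d=n-1$, and left the capacity in general as an open problem.

The two ends of the tradeoff are now understood. Rashmi {\em et al.} attained~\eqref{eq:bound} at the minimum-bandwidth point for all parameters, and at the minimum-storage point for low rates~\cite{RSRK}. Ye and Barg attained it at the minimum-storage point for all rates~\cite{YeBarg}. These codes use {\em exact repair}, in which the lost data are restored verbatim. An exact-repair code that corrects $b$ errors in each repair and each retrieval gives an ordinary exact-repair code with parameters $k-2b$ and $d-2b$. Such a code cannot meet the bound at any interior corner point~\cite{SRKR}; see also~\cite{Tian}.

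Functional repair is therefore needed in the interior, but the usual generic codes are of no use there. When the file is larger than $d\beta$, generic packets are linearly independent, and the newcomer has no way to notice a false one. An outer rank-metric code helps if the errors stay in a subspace of small dimension~\cite{SRV}, which is not so when a node lies afresh in every repair. The polytope codes of Kosut~\cite{Kosut} and of Fan, Kosut and Wagner~\cite{FKW} do combine functional repair with an omniscient adversary. However, the file size they guarantee is at most $(d-b)\beta$, the amount that a single newcomer receives from honest helpers. To the best of our knowledge, \eqref{eq:bound} has not been attained at any interior corner point where it exceeds this amount.

In this paper we carry the one-stage method of~\cite{ShumHu} over to the adversarial problem. A rank condition alone is no longer enough, because the packets sent in every future repair must be linearly dependent in a prescribed way. We give a stronger condition that supplies these dependencies, is reproduced by every repair, and implies the optimal rank accumulation profile.

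\subsection{An Example}
\label{sec:example}

Take $k=d=5$, $b=1$, $\alpha=2$ and $\beta=1$. The bound~\eqref{eq:bound} equals~5. Let $U$ be a vector space of dimension $L$, and measure data in units of $L$ symbols. The file is a pair of polynomials $Q(x)$ and $R(x)$ with coefficients in $U$, of degrees at most 2 and 1, so it has five units. Node $i$ is given two field elements $a_i^+$, $a_i^-$ and an $L\times L$ matrix $P_i(x)$ whose entries have degree at most~1. It stores the values of
\[
G_i(x)=Q(x)+P_i(x)R(x)
\]
at $a_i^+$ and $a_i^-$.

Suppose that whenever node $i$ is older than node $l$, the difference $\Delta=P_l-P_i$ satisfies
\begin{equation}
\Delta(x)^2=-(x-a_i^+)(x-a_i^-)\,I .
\label{eq:example}
\end{equation}
At $a=a_i^\pm$ the matrix $\Delta(a)$ has square zero, and hence rank at most $L/2$. Since $G_l-G_i=\Delta R$, we also have $\Delta(a)G_i(a)=\Delta(a)G_l(a)$. Node $i$ can thus send the newcomer $l$ one unit of information about $G_l$. We will see that any three such packets determine $G_l$. With five helpers, the newcomer corrects one false packet and stores exactly what it should.

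Condition~\eqref{eq:example} involves only the points of the older node. This asymmetry has no counterpart in exact repair. The main task is to let every newcomer find a suitable matrix $P_l$ without any growth in~$L$.

\subsection{Formal Definition of Resilient Repair}

We assume throughout that $2b<k\leq d\leq n-1$. The size of a variable is the logarithm of the number of values it can take.

At stage 0, a file of size $B$ is encoded into the contents of nodes $1,\ldots,n$, each of size at most $\alpha$. In each later stage one node fails. An arbitrary set of $d$ other nodes is chosen, and each of them sends the newcomer a {\em packet} of size at most $\beta$, computed from its own content. The newcomer computes its content from the $d$ packets and takes over the index of the failed node. At any stage, a data collector may read any $k$ nodes. As is usual in functional repair, the sequence of failures and helper sets is public, and all encoding and decoding maps may depend on its past.

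The adversary may seize a node at any time. The node is then {\em faulty} until it is replaced, and everything it sends to a newcomer or a data collector is arbitrary. At most $b$ nodes are faulty at any one time. A scheme is {\em $b$-resilient} if every data collector outputs the correct file, at all stages and whatever the adversary does.

\noindent{\bf Definitions:} The {\em resiliency capacity} $C(\alpha,\beta)$ is the supremum of $B/t$ over all $t>0$ and all $b$-resilient schemes with file size $B$, storage at most $t\alpha$ and packet size at most $t\beta$. We put
\[
\kappa:=k-2b,\qquad \delta:=d-2b .
\]
The {\em corner points} of~\eqref{eq:bound} are the ratios $\alpha/\beta=s$, where $s$ is an integer with $\delta-\kappa+1\leq s\leq\delta$. For such $s$, let
\begin{equation}
\theta_j:=\sum_{i=0}^{j-1}\min\{s,\delta-i\},\qquad 0\leq j\leq\kappa .
\label{eq:theta}
\end{equation}
At a corner point the bound~\eqref{eq:bound} equals $\theta_\kappa\beta$.

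In~\cite{PRR} the adversary seizes at most $b$ nodes in the whole life of the system. Our codes resist the stronger adversary above, and the upper bound holds for the weaker one. The results are therefore valid in both models.

\subsection{Main Results}

\begin{theorem}
\label{thm:main}
Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $d\geq 3k-4b-3$, and $\alpha$, $\beta$ are arbitrary;
\item[(b)] $d=k$ and $\alpha\leq 2\beta$.
\end{enumerate}
Then, for every $n\geq d+1$,
\[
C(\alpha,\beta)=\sum_{i=2b}^{k-1}\min\{\alpha,(d-i)\beta\}.
\]
At the corner points, the bound is met with equality by linear codes over a finite field that does not depend on the number of repairs.
\end{theorem}

Thus, for every $k$ and $b$, the capacity is determined for all but finitely many $d$. We do not settle the remaining range $d<3k-4b-3$, apart from case~(b).

Theorem~\ref{thm:main} is derived from a statement in which no adversary appears.

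\noindent{\bf Definition:} A {\em helper-independent $(\kappa,\delta)$ scheme} assigns to each node a content that depends only on the file and on the past failures. When a node fails, each of the $n-1$ survivors computes a packet from its own content. We require that at all stages
\begin{enumerate}
\item[(H1)] any $\delta$ packets determine the content assigned to the newcomer, and
\item[(H2)] the contents of any $\kappa$ nodes determine the file.
\end{enumerate}

\begin{theorem}
\label{thm:HI}
Let $\kappa\geq2$ and $n>\delta$. A linear helper-independent $(\kappa,\delta)$ scheme with $\alpha=s\beta$ and $B=\theta_\kappa\beta$ exists in each of the following cases:
\begin{enumerate}
\item[(A)] $\delta\geq3(\kappa-1)$ and $\delta-\kappa+1\leq s\leq\delta$;
\item[(B)] $\delta=\kappa$ and $s=2$.
\end{enumerate}
\end{theorem}

{\em Remark:} Several ingredients of the construction are known. Symmetric polynomials are the basis of the product-matrix codes~\cite{RSK}. The passage from helper independence to error correction is the argument of~\cite{RSRK}. Exterior algebras occur in the exact-repair codes of~\cite{EM,DLW}, and precoding by a Gabidulin code~\cite{Gabidulin} is a standard device, used for instance in~\cite{SRV}. What is new is the age-dependent identity~\eqref{eq:example}, its maintenance in a fixed dimension, and its use to reach the interior points.

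\subsection{Numerical Illustration}

Table~\ref{tab:numbers} lists the corner points for $k=9$, $d=16$ and $b=2$, with $\beta=1$. The first and last columns are covered by the codes of~\cite{RSRK}. The three middle columns cannot be attained by exact repair, and they are far above the limit $(d-b)\beta=14$ of the polytope codes.

\begin{table}[t]
\caption{File sizes for $k=9$, $d=16$, $b=2$ and $\beta=1$.}
\label{tab:numbers}
\centering
\begin{tabular}{|l||c|c|c|c|c|}\hline
$\alpha$ & 8 & 9 & 10 & 11 & 12\\ \hline\hline
Space-sharing of end points & 40 & 42.5 & 45 & 47.5 & 50\\ \hline
Capacity (Theorem~\ref{thm:main}) & 40 & 44 & 47 & 49 & 50\\ \hline
\end{tabular}
\end{table}

\subsection{Organization}

Section~\ref{sec:prelim} collects the algebraic tools. Section~\ref{sec:bound} recalls the upper bound and reduces its attainment to helper independence. In Section~\ref{sec:state} we define the one-stage condition and show that it can be maintained forever. The code and its repair property are in Section~\ref{sec:code}. In Section~\ref{sec:profile} we compute its rank accumulation profile and finish the proofs. The evaluation points are chosen in the Appendix.

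\section{Preliminaries}
\label{sec:prelim}

We write $\F$ for the finite field with $q$ elements.

\subsection{Operators on an Exterior Algebra}

Let $N$ be a finite-dimensional vector space over $\F$, with dual $N^*$, and let $U=\bigwedge N$ be its exterior algebra. For $v\in N$, let $\varepsilon(v)$ be left multiplication by $v$ on $U$. For $\varphi\in N^*$, let $\iota(\varphi)$ be contraction by $\varphi$. These operators depend linearly on $v$ and $\varphi$. They satisfy $\varepsilon(v)^2=\iota(\varphi)^2=0$ and $\varepsilon(v)\iota(\varphi)+\iota(\varphi)\varepsilon(v)=\varphi(v)I$. Hence
\begin{equation}
\big(\varepsilon(v)+\iota(\varphi)\big)^2=\varphi(v)\,I .
\label{eq:clifford}
\end{equation}
This remains true when $v$ and $\varphi$ are polynomials in a variable~$x$.

A basis $\xi_1,\xi_2,\ldots$ of $N$ gives a basis of $U$ consisting of the wedge products of its subsets, which we call {\em monomials}. Up to sign, $\varepsilon(\xi_i)$ inserts $\xi_i$ into a monomial, and it gives zero if $\xi_i$ is already present. Up to sign, contraction by the $i$-th dual basis vector deletes $\xi_i$, and it gives zero if $\xi_i$ is absent.

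\subsection{Polynomials}

We use the standard fact that a nonzero polynomial over $\F$, of degree less than $q$ in each variable, takes a nonzero value at some point with coordinates in~$\F$.

\begin{lemma}
\label{lem:sym}
Let $\Omega$ be a set of $u+1$ elements of $\F$. A symmetric polynomial $S(y,y')$ of degree less than $u$ in each variable can be given arbitrary values on the unordered pairs of distinct elements of $\Omega$, and these values determine it.
\end{lemma}

\begin{proof}
The number of pairs and the dimension of the space of polynomials are both $\binom{u+1}{2}$. Suppose that $S$ vanishes on all pairs. For each $z\in\Omega$, the polynomial $S(y,z)$ has $u$ roots and so is zero. Since this holds for $u+1$ values of $z$, we get $S=0$.
\end{proof}

\begin{lemma}[Gabidulin~\cite{Gabidulin}]
\label{lem:gab}
Let $B\leq M$, and let $\mathbb{K}$ be the extension of $\F$ of degree $M$. There is a $\mathbb{K}$-linear map $E:\mathbb{K}^B\to\mathbb{K}^M$ such that $AE$ is injective for every matrix $A$ over $\F$ with $M$ columns and rank at least~$B$.
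\end{lemma}

\begin{proof}
Let $\gamma_1,\ldots,\gamma_M$ be a basis of $\mathbb{K}$ over $\F$. Map $(m_0,\ldots,m_{B-1})$ to the values at $\gamma_1,\ldots,\gamma_M$ of the $\F$-linear function $f(z)=\sum_j m_jz^{q^j}$. If $A$ annihilates the resulting vector, then $f$ vanishes on an $\F$-subspace of dimension $B$. It then has more roots than its degree allows, so $f=0$.
\end{proof}

\section{The Cut-set Bound and a Reduction}
\label{sec:bound}

We include a proof of the upper bound for completeness.

\begin{theorem}[Pawar {\em et al.}~\cite{PRR}]
\label{thm:upper}
The file size of a $b$-resilient scheme is at most~\eqref{eq:bound}.
\end{theorem}

\begin{proof}
Let nodes $2b+1,\ldots,k$ fail in this order. Newcomer $i$ is helped by nodes $1,\ldots,i-1$ and by $d-i+1$ nodes of index larger than $i$, none of which has failed yet. Call $i$ {\em early} if $\alpha\leq(d-i+1)\beta$, and {\em late} otherwise. The early newcomers precede the late ones. In the execution without faults, record the content of each early newcomer, and the packets that each late newcomer receives from nodes of larger index. The size of the record is at most~\eqref{eq:bound}.

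Suppose that two files $\mathbf{m}\neq\mathbf{m}'$ have the same record. Let $\mathcal{A}=\{1,\ldots,b\}$ and $\mathcal{A}'=\{b+1,\ldots,2b\}$. In one execution the file is $\mathbf{m}$, and the nodes in $\mathcal{A}$ behave as if it were $\mathbf{m}'$ once the early repairs are over. In another the file is $\mathbf{m}'$, and the nodes in $\mathcal{A}'$ behave as if it were $\mathbf{m}$ from the same moment on.

The early newcomers have the same contents in the two executions. By induction, each late newcomer receives the same packets in both, and so has the same content. A data collector reading nodes $1,\ldots,k$ sees the same data in both executions, which is a contradiction. Hence the record determines the file.
\end{proof}

\begin{lemma}
\label{lem:reduction}
A helper-independent $(k-2b,d-2b)$ scheme yields a $b$-resilient scheme with the same $B$, $\alpha$ and $\beta$.
\end{lemma}

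\begin{proof}
We show by induction on the stage that every node that is not faulty holds its assigned content. A newcomer looks for a file that is consistent with at least $d-b$ of its $d$ packets, and stores the content assigned for that file. The true file is a candidate. Any candidate gives the same packets as the true file at $d-2b$ or more helpers, so by (H1) it gives the same content.

Likewise, a data collector outputs a file that is consistent with at least $k-b$ of the $k$ contents it reads. By (H2), the true file is the only one.
\end{proof}

\section{A Condition Preserved by Every Repair}
\label{sec:state}

From here on, the parameters are as in Theorem~\ref{thm:HI}. Let
\[
u:=\begin{cases}\kappa-1&\text{in case (A),}\\ 1&\text{in case (B).}\end{cases}
\]
In both cases $2u\leq s\leq\delta$. Let $N$ have dimension $n(u+2)$, and let $U=\bigwedge N$ and $L=\dim U=2^{n(u+2)}$.

To each index $i$ we attach two subsets $X_i^+$ and $X_i^-$ of $\F$, each of size $u$. All $2n$ subsets are pairwise disjoint, and they never change. Put $X_i=X_i^+\cup X_i^-$ and
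\[
g_i(x)=\prod_{a\in X_i^+}(x-a),\qquad h_i(x)=\prod_{a\in X_i^-}(x-a).
\]
We write $i\prec l$ if node $i$ is older than node $l$. At stage 0, $\prec$ is the natural order of the indices. A repair makes the newcomer the youngest node.

\noindent{\bf Definition:} A {\em label} for node $i$ is a pair $(\nu_i,\varphi_i)$, where $\nu_i(x)$ is a polynomial of degree at most $u$ with coefficients in $N$, and $\varphi_i\in N^*$. The labels of the $n$ nodes are {\em regular} if $\varphi_1,\ldots,\varphi_n$ are linearly independent and, for all $i$ and $l$,
\begin{equation}
\varphi_i(\nu_l(x))=\begin{cases}g_i(x)&\text{if }i\prec l,\\ 0&\text{otherwise.}\end{cases}
\label{eq:regular}
\end{equation}

The next lemma is the only place where we reason about the passage of time in the construction.

\begin{lemma}
\label{lem:state}
There are regular labels at stage 0. If the labels are regular and a node fails, then the newcomer can be labeled so that they are regular again, with all other labels unchanged.
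\end{lemma}

\begin{proof}
At stage 0, take a basis $\xi_1,\xi_2,\ldots$ of $N$. Let $\varphi_i$ be the $i$-th dual basis vector, and let $\nu_l=\sum_{i<l}g_i\xi_i$.

Now let node $l$ fail. The polynomials $\nu_i$ with $i\neq l$ have at most $(n-1)(u+1)$ coefficients in total. The functionals that vanish on all of these form a space of dimension at least $n+u+1$. Choose the new $\varphi_l$ in this space and outside the span of the other $n-1$ functionals.

As the $n$ functionals are now independent, we can solve the equations $\varphi_l(\nu_l)=0$ and $\varphi_i(\nu_l)=g_i$ for $i\neq l$, one coefficient of $\nu_l$ at a time. This gives~\eqref{eq:regular} for all pairs that involve $l$. The other pairs are not affected.
\end{proof}

We fix a deterministic rule for these choices. The labels are then a function of the past failures. They do not depend on the file or on the actions of the adversary.

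\noindent{\bf Definitions:} For each node $l$, and each pair $i\prec l$, let
\begin{align*}
P_l(x)&:=\varepsilon(\nu_l(x))+h_l(x)\,\iota(\varphi_l),\\
\Delta_{il}(x)&:=P_l(x)-P_i(x).
\end{align*}
These are polynomials of degree at most $u$ whose coefficients are operators on~$U$.

\begin{lemma}
\label{lem:square}
If $i\prec l$, then $\Delta_{il}^2=-g_ih_i\,I$. Consequently $\Delta_{il}$ is injective on $U[x]$, and for $a\in X_i$ the operator $\Delta_{il}(a)$ has square zero and rank at most $L/2$.
\end{lemma}

\begin{proof}
By~\eqref{eq:clifford}, $\Delta_{il}^2$ is the scalar $(h_l\varphi_l-h_i\varphi_i)(\nu_l-\nu_i)$. By~\eqref{eq:regular}, $\varphi_l(\nu_l-\nu_i)=0$ and $\varphi_i(\nu_l-\nu_i)=g_i$. This gives the identity. An operator of square zero has its image inside its kernel, which gives the bound on the rank.
\end{proof}

\section{Construction of the Code}
\label{sec:code}

\subsection{Evaluation Points}

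Let $\cP$ be the space of polynomials in $\F[y,x]$ of degree less than $u$ in $y$ and less than $\delta$ in $x$. Its dimension is $u\delta$. Let $y_1,\ldots,y_n$ be distinct elements of $\F$. For a set $J$ of indices and a choice of signs $\sigma\in\{+,-\}^J$, put
\[
Z(J,\sigma):=\bigcup_{i\in J}\{y_i\}\times X_i^{\sigma_i}.
\]

\begin{lemma}
\label{lem:points}
Let $q>\delta3^n+2un$. We can choose the sets $X_i^\pm$, and sets $T_l\subseteq\F^2$ of size $su$ containing $\{y_1,\ldots,y_u\}\times X_l$, so that the following hold for all $\sigma$.
\begin{enumerate}
\item[(P1)] If $|J|=\delta$, no nonzero polynomial in $\cP$ vanishes on $Z(J,\sigma)$.
\item[(P2)] If $l\notin J$ and $|J|\leq\kappa-1$, the polynomials in $\cP$ that vanish on $T_l\cup Z(J,\sigma)$ form a space of dimension $u\max\{0,\delta-s-|J|\}$.
\end{enumerate}
\end{lemma}

The proof is given in the Appendix.

\subsection{Contents and Packets}

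A {\em message} is a pair $(Q,R)$ of polynomials in $(y,y',x)$ with coefficients in $U$. Both are symmetric in $y$ and $y'$, and have degree less than $u$ in each of these two variables. The degree in $x$ is less than $\delta$ for $Q$, and less than $\delta-u$ for $R$. Let $\cV$ be the space of messages. The file will be mapped to a message in Section~\ref{sec:profile}.

To a node $l$ we associate the polynomial
\[
G_l(y,x):=Q(y,y_l,x)+P_l(x)\,R(y,y_l,x),
\]
which lies in $U\otimes\cP$.

{\em Storage.} Node $l$ stores the values of $G_l$ on $T_l$. As $T_l$ contains $\{y_1,\ldots,y_u\}\times X_l$, the node can compute $G_l(y,a)$ for every $y$ and every $a\in X_l$.

{\em Repair.} When node $l$ fails, the newcomer receives its label by Lemma~\ref{lem:state}. The packet of a surviving node $i$ consists of the $2u$ vectors
\[
\Delta_{il}(a)\,G_i(y_l,a),\qquad a\in X_i .
\]
Each vector is sent as its coordinates in a basis of the image of $\Delta_{il}(a)$. By Lemma~\ref{lem:square}, this takes at most $L/2$ symbols. Counting in symbols, we therefore have
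\begin{equation}
\beta=uL,\qquad \alpha=suL=s\beta .
\label{eq:sizes}
\end{equation}

\begin{lemma}
\label{lem:identity}
If $i\prec l$ and $a\in X_i$, then
\[
\Delta_{il}(a)\,G_i(y_l,a)=\Delta_{il}(a)\,G_l(y_i,a).
\]
\end{lemma}

\begin{proof}
By the symmetry of $Q$ and $R$,
\[
G_l(y_i,a)-G_i(y_l,a)=\Delta_{il}(a)\,R(y_i,y_l,a).
\]
Apply $\Delta_{il}(a)$ and use $\Delta_{il}(a)^2=0$.
\end{proof}

\subsection{Independence of the Packets}

Lemma~\ref{lem:identity} says that each packet is a linear function of $G_l$. We now bound what a set of packets leaves undetermined.

\noindent{\bf Definition:} Let $J$ be a set of nodes older than $l$, and let $T\subseteq\F^2$. We denote by $\cK_l(T,J)$ the space of all $G\in U\otimes\cP$ that vanish on $T$ and satisfy
\begin{equation}
\Delta_{il}(a)\,G(y_i,a)=0\quad\text{for all }i\in J,\ a\in X_i .
\label{eq:kernel}
\end{equation}

\begin{lemma}
\label{lem:key}
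Suppose that for every $\sigma$, the polynomials in $\cP$ that vanish on $T\cup Z(J,\sigma)$ form a space of dimension at most $e$. Then $\dim\cK_l(T,J)\leq eL$, for all regular labels.
\end{lemma}

\begin{proof}
Choose $\xi_1,\ldots,\xi_n\in N$ with $\varphi_i(\xi_j)=1$ for $i=j$ and $\varphi_i(\xi_j)=0$ otherwise. Complete them to a basis of $N$ by a basis of $N_0=\bigcap_j\ker\varphi_j$. Write $\varepsilon_j=\varepsilon(\xi_j)$ and $\iota_j=\iota(\varphi_j)$.

Let $i\in J$. By~\eqref{eq:regular}, $\varphi_j(\nu_l-\nu_i)$ equals $g_j$ if $j=i$ or $i\prec j\prec l$, and is zero otherwise. Hence
\begin{equation}
\Delta_{il}=g_i\varepsilon_i-h_i\iota_i+\sum_{i\prec j\prec l}g_j\varepsilon_j+\varepsilon(\rho_i)+h_l\iota_l ,
\label{eq:expansion}
\end{equation}
where $\rho_i$ is a polynomial with coefficients in $N_0$.

Let $r_j\in\{1,\ldots,n\}$ be the position of node $j$ in the order $\prec$, the oldest being first. Give $\xi_j$ the weight $-r_j$ for $j\neq l$, give $\xi_l$ the weight $n+1$, and give each basis vector of $N_0$ the weight $-(n+1)$. The weight of a monomial is the sum of the weights of its factors. In~\eqref{eq:expansion}, the term $\varepsilon_i$ changes the weight by $-r_i$, the term $\iota_i$ changes it by $+r_i$, and every other term changes it by an amount smaller than $-r_i$. There are two cases.
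\begin{itemize}
\item For $a\in X_i^+$ we have $h_i(a)\neq0$. The part of $\Delta_{il}(a)$ of highest weight is a nonzero multiple of $\iota_i$.
\item For $a\in X_i^-$ we have $h_i(a)=0$ and $g_i(a)\neq0$. The part of highest weight is a nonzero multiple of $\varepsilon_i$.
\end{itemize}

Take a nonzero $G\in\cK_l(T,J)$, and let $\widehat{G}$ be its nonzero component of highest weight. Then $\widehat{G}$ vanishes on $T$. Comparing highest weights in~\eqref{eq:kernel}, we get for each $i\in J$
\begin{align*}
\iota_i\,\widehat{G}(y_i,a)&=0\quad\text{for }a\in X_i^+,\\
\varepsilon_i\,\widehat{G}(y_i,a)&=0\quad\text{for }a\in X_i^- .
\end{align*}
Write $\widehat{G}=\sum_z z\otimes f_z$, where $z$ runs over the monomials and $f_z\in\cP$. The equations say that $f_z$ vanishes on $\{y_i\}\times X_i^+$ if $\xi_i$ occurs in $z$, and on $\{y_i\}\times X_i^-$ if it does not. So $f_z$ vanishes on $T\cup Z(J,\sigma)$, for a choice of signs $\sigma$ that depends only on~$z$.

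It follows that the components $\widehat{G}$ of a given weight $w$ lie in a space of dimension at most $e$ times the number of monomials of weight $w$. Filter $\cK_l(T,J)$ by highest weight. The successive quotients embed in these spaces, and there are $L$ monomials in all. Hence $\dim\cK_l(T,J)\leq eL$.
\end{proof}

\begin{corollary}
\label{cor:repair}
The content of a newcomer is a linear function of any $\delta$ of the packets.
\end{corollary}

\begin{proof}
Let $J$ be a set of $\delta$ survivors. By (P1) and Lemma~\ref{lem:key}, $\cK_l(\emptyset,J)=0$. By Lemma~\ref{lem:identity}, the packets from $J$ therefore determine $G_l$ linearly, and with it the values of $G_l$ on~$T_l$.
\end{proof}

\section{The Rank Accumulation Profile}
\label{sec:profile}

The {\em rank} of a set of nodes is the rank of the linear map that takes a message in $\cV$ to their contents. In case (A) we show that the rank accumulates at least according to the profile~\eqref{eq:theta}.

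\begin{theorem}
\label{thm:profileA}
In case (A), at every stage, any $j\leq\kappa$ nodes have rank at least $\theta_j\beta$.
\end{theorem}

\begin{proof}
We use induction on $j$, the case $j=0$ being empty. Let $l$ be the youngest of the $j$ nodes and let $J$ be the set of the others, so that $|J|=j-1\leq u$. It suffices to find messages that give zero content at all nodes of $J$, and whose contents at $l$ span a space of dimension at least $\beta\min\{s,\delta-|J|\}$.

Choose a set $\Omega$ of $u+1$ field elements containing $y_l$ and all $y_i$ with $i\in J$. By Lemma~\ref{lem:sym}, a message is specified by a free choice of two polynomials $Q_p,R_p\in U[x]$, of degrees less than $\delta$ and $\delta-u$, for each unordered pair $p$ of distinct elements of $\Omega$. We consider the following messages.
\begin{itemize}
\item If $y_l\notin p$, then $Q_p=R_p=0$.
\item If $p=\{y_l,y_i\}$ with $i\in J$, then $R_p$ is arbitrary and $Q_p=-P_iR_p$.
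\item For the other $u-|J|$ pairs containing $y_l$, the polynomial $Q_p$ is arbitrary and $R_p=0$.
\end{itemize}

For $i\in J$, the polynomial $G_i(y,x)$ vanishes at the $u$ values $y\in\Omega\setminus\{y_i\}$. Hence $G_i=0$. On the other hand, the value of $G_l(y,x)$ at $y\in\Omega\setminus\{y_l\}$ is $\Delta_{il}R_p$ for a pair $p=\{y_l,y\}$ of the second kind, and $Q_p$ for a pair of the third kind. By Lemma~\ref{lem:square}, $\Delta_{il}$ is injective. The polynomials $G_l$ obtained in this way thus form a space $\mathcal{G}$ of dimension
\[
|J|(\delta-u)L+(u-|J|)\delta L=(\delta-|J|)\beta .
\]

Since $G_i=0$ for $i\in J$, Lemma~\ref{lem:identity} shows that every member of $\mathcal{G}$ satisfies~\eqref{eq:kernel}. The members that also vanish on $T_l$ therefore lie in $\cK_l(T_l,J)$. By (P2) and Lemma~\ref{lem:key}, this space has dimension at most $\beta\max\{0,\delta-s-|J|\}$. So the contents at $l$ span a space of dimension at least
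\[
\beta\big(\delta-|J|-\max\{0,\delta-s-|J|\}\big)=\beta\min\{s,\delta-|J|\},
\]
as required.
\end{proof}

\begin{theorem}
\label{thm:profileB}
In case (B), at every stage, any $\kappa$ nodes have rank $\theta_\kappa\beta$.
\end{theorem}

\begin{proof}
Here $u=1$, so $Q$ and $R$ depend only on $x$, and $\dim\cV=(2\kappa-1)L=\theta_\kappa\beta$. We must show that a message with zero content at $\kappa$ nodes is zero.

Let $l$ be one of the two youngest of these nodes, and let $J$ be the set of those that are older than $l$. By Lemma~\ref{lem:identity}, $G_l\in\cK_l(T_l,J)$. Since $|J|\geq\kappa-2=\delta-s$, this space is zero by (P2) and Lemma~\ref{lem:key}. Thus $G_i=G_l=0$ for the two youngest nodes $i\prec l$. Subtracting gives $\Delta_{il}R=0$. Hence $R=0$, and then $Q=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HI}]
Let $M=\dim\cV$ and $B=\theta_\kappa\beta$. Take the file in $\mathbb{K}^B$, and encode it as a vector of $\mathbb{K}^M=\cV\otimes\mathbb{K}$ by Lemma~\ref{lem:gab}. Apply the $\F$-linear maps of Section~\ref{sec:code} to this vector, so that all symbols now lie in $\mathbb{K}$.

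By Lemma~\ref{lem:state}, the labels are regular at all stages. Corollary~\ref{cor:repair} gives (H1). Theorems~\ref{thm:profileA} and~\ref{thm:profileB}, together with Lemma~\ref{lem:gab}, give (H2). The sizes are those in~\eqref{eq:sizes}, and $\mathbb{K}$ depends only on $n$, $\kappa$ and~$\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Theorem~\ref{thm:upper}. The condition in (a) is equivalent to $\delta\geq3(\kappa-1)$. By Lemma~\ref{lem:reduction} and Theorem~\ref{thm:HI}, the bound is attained at every corner point in the stated ranges, apart from two elementary cases.

The first is $\kappa=1$. Here each node stores the whole file of $\delta$ symbols, and node $i$ sends the $i$-th symbol of its encoding by an $[n,\delta]$ Reed--Solomon code. The second is $\delta=\kappa$ with $s=1$. Here node $i$ stores and sends the $i$-th symbol of an $[n,\kappa]$ Reed--Solomon codeword. Both schemes are helper-independent and meet the bound.

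When schemes are run side by side, their values of $B$, $\alpha$ and $\beta$ add. The bound~\eqref{eq:bound} is linear in $(\alpha,\beta)$ between consecutive corner points, so it is approached there by space-sharing. For $\alpha\geq\delta\beta$ it does not depend on $\alpha$, and for $\alpha\leq(\delta-\kappa+1)\beta$ it does not depend on $\beta$. In these two ranges we use the nearest corner point and leave the surplus unused.
\end{proof}

{\em Remarks:}

(i) The contents and packets depend on $k$, $d$ and $b$ only through $\kappa$ and $\delta$. The same stored data can therefore be protected against any number $b$ of faulty nodes with $\delta+2b\leq n-1$, by contacting $2b$ additional nodes in each repair and each retrieval.

(ii) The example in Section~\ref{sec:example} is case (B) with $\kappa=3$. Together with the minimum-bandwidth codes of~\cite{RSRK}, it gives the entire tradeoff for $d=k=2b+3$.

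\section{Concluding Remarks}

We have shown that, when $d\geq3k-4b-3$, an omniscient adversary with $b$ nodes costs exactly as much as lowering both $k$ and $d$ by $2b$. As in~\cite{ShumHu}, an unlimited sequence of repairs is handled through a condition on one stage. Here the condition consists of the equations~\eqref{eq:regular}. It gives both the redundancy that a newcomer needs for error correction and the rank accumulation profile that a data collector needs for retrieval.

Two questions remain. The first is the capacity for $d<3k-4b-3$. Our construction uses symmetric polynomials to make the nodes interact only in pairs, and this is what requires a large $d$. The case $d=k=2b+4$ with $\alpha=3\beta$ is a natural next instance. The second question is the size of the codes. The dimension $L$ is exponential in $nu$, and we do not know whether a much smaller one is possible.

\appendix[Proof of Lemma~\ref{lem:points}]

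There are at most $3^n$ pairs $(J,\sigma)$.

{\em Choice of the sets $X_i^\pm$.} Treat their $2un$ elements as indeterminates. For $|J|=\delta$, evaluation on $Z(J,\sigma)$ is a square matrix of order $u\delta$. Its determinant has degree less than $\delta$ in each indeterminate.

To see that the determinant is not the zero polynomial, number the members of $J$ by the integers modulo $\delta$, and take distinct elements $c_0,\ldots,c_{\delta-1}$ of $\F$. For the $t$-th member $i$, substitute $X_i^{\sigma_i}=\{c_t,\ldots,c_{t+u-1}\}$, with indices modulo $\delta$. Each $c_t$ is now paired with $u$ distinct values $y_i$. If $f\in\cP$ vanishes on $Z(J,\sigma)$, then $f(y,c_t)=0$ identically in $y$ for all $\delta$ values of $t$, and so $f=0$.

Multiply all these determinants and all differences of two indeterminates. The product is nonzero and has degree less than $q$ in each indeterminate. At a point where it does not vanish, the $2un$ elements are distinct and (P1) holds.

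{\em Choice of $T_l$ in case (B).} Let $T_l=\{y_1\}\times X_l$. The members of $\cP$ are polynomials in $x$ alone, and the $2+|J|$ points of $T_l\cup Z(J,\sigma)$ have distinct $x$-coordinates. This gives (P2).

{\em Choice of $T_l$ in case (A).} Start from $T_l=\{y_1,\ldots,y_u\}\times X_l$, which has $2u^2$ points. The members of $\cP$ that vanish on it are the products $g_lh_lf$, where $f$ has degree less than $u$ in $y$ and less than $\delta-2u$ in~$x$.

Let $l\notin J$ and $|J|\leq\kappa-1=u$. The set $Z(J,\sigma)$ lies on at most $u$ lines $y=y_i$, with $u\leq\delta-2u$ points on each. By Lagrange interpolation in $x$ and then in $y$, the polynomial $f$ can take arbitrary values on this set. Moreover $g_lh_l$ has no zero on it. Hence the members of $\cP$ that vanish on $T_l\cup Z(J,\sigma)$ form a space of dimension $u(\delta-2u-|J|)$.

Now add $(s-2u)u$ points to $T_l$, one at a time. Before each addition, pick a nonzero polynomial from each of these spaces that is still nonzero. Their product has degree less than $q$ in each variable, so there is a point at which it does not vanish. Adding this point lowers the dimension of every nonzero space by one. The point is new, because the space for $J=\emptyset$ is nonzero before each addition. At the end $|T_l|=su$, and the dimensions are $u\max\{0,\delta-s-|J|\}$. This proves (P2).\hfill$\square$

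\end{document}
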